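\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Fuchsian equations with unitarizable monodromy]{A short proof of the finiteness of Fuchsian equations with unitarizable monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eremenko conjectured that a compact Riemann surface carries only finitely many second-order Fuchsian equations with prescribed singularities and exponents and with unitarizable monodromy. Tan recently proved this using ultralimits of hyperbolic space and the rigidity of group actions on $\R$-trees. We give a short proof from an elementary estimate for a Riccati equation and the maximum principle. The same method proves Tan's stronger theorem on the holonomy map.
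\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface, let $D=\{x_1,\dots,x_n\}\subset X$, and let $\delta_1,\dots,\delta_n\in\C$. Let $\A$ be the set of meromorphic projective connections $Q$ on $X$ that are holomorphic outside $D$ and satisfy
\[
 Q(z)=\delta_iz^{-2}+O(z^{-1})
\]
in a coordinate centered at $x_i$. An exponent difference $\beta_i$ corresponds to $\delta_i=(1-\beta_i^2)/4$. Once a square root of the canonical bundle is fixed, the equation $y''+Qy=0$ has a monodromy representation
\[
 \rho_Q:\Gamma=\pi_1(X\setminus D)\longrightarrow\SL_2(\C).
\]
The projective monodromy is \emph{unitarizable} if it is conjugate into $\PSU(2)$. The preimage of $\PSU(2)$ in $\SL_2(\C)$ is $\SU(2)$, so this means that $\rho_Q$ is conjugate into $\SU(2)$.

We give new proofs of the two main theorems of Tan \cite[Theorems 1.1 and 1.2]{Tan}.

\begin{theorem}\label{thm:main}
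Only finitely many $Q\in\A$ have unitarizable projective monodromy.
\end{theorem}

\begin{theorem}\label{thm:hol}
\leavevmode
\begin{enumerate}
\item[(a)] The map $Q\mapsto[\rho_Q]$ from $\A$ to the $\SL_2(\C)$ character variety of $\Gamma$ is proper.
\item[(b)] The set $Z=\{(Q,R)\in\A\times\A:\tr\rho_Q=\overline{\tr\rho_R}\}$ is closed and discrete.
\item[(c)] There are only finitely many $Q\in\A$ for which $\tr\rho_Q$ is the character of a representation into $\SU(2)$.
\end{enumerate}
\end{theorem}

In \cite{Tan} the second member of a pair in $Z$ is written as the connection $\overline R$ on the conjugate surface $\overline X$. Its monodromy is $\overline{\rho_R}$, so the statement is the same.

\subsection*{Previous results}
Theorem~\ref{thm:main} was conjectured by Eremenko, who proved it for four points on the sphere with real exponents \cite{Ere}. Mondello and Panov proved compactness of the corresponding set of spherical metrics for generic angles \cite{MP}. For closed surfaces of genus at least two, properness is due to Gallo, Kapovich and Marden \cite{GKM}, with growth estimates by Dumas \cite{Dum}, and discreteness of the intersection of two holonomy varieties is due to Baba \cite{Baba}. Discreteness of projective structures with real monodromy goes back to Faltings \cite{Fal}; see \cite{DW} for higher rank.

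To my knowledge, Tan's is the only previous proof of either theorem in general. It attaches to a divergent sequence of equations a sequence of maps into hyperbolic $3$-space, and takes an ultralimit to obtain an equivariant map into an $\R$-tree. To compare two sequences with conjugate characters, it shows that their trees have the same length function. If that function is nonabelian, it identifies the minimal subtrees by the Culler--Morgan rigidity theorem and compares the two maps. The abelian case is treated with Busemann functions and currents.

\subsection*{What is new}
We compare the two equations \emph{before} passing to the limit. Let $Y_Q$ and $Y_R$ be their fundamental matrices. If a constant matrix $H\neq0$ satisfies $\rho_QH\rho_R^*=H$, then
\[
 M=Y_QHY_R^*
\]
is single-valued on $X\setminus D$. Suppose that $Q$ and $R$ tend to infinity like $-\lambda^2q$ and $-\lambda^2p$, where $q,p$ are quadratic differentials. A normalized limit of $\lambda^{-1}\log\norm M$ is then locally a maximum of harmonic functions
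\[
 \re\int(\pm\sqrt q\pm\sqrt p)+\text{const}.
\]
It is subharmonic and bounded, hence constant, and so $q=p$.

This one argument gives both the boundedness and the discreteness in Theorem~\ref{thm:main}. It replaces Sections 3.1--3.3 and all of Section 4 of \cite{Tan}. We use no hyperbolic geometry, ultralimits, trees or length functions. The proof of Theorem~\ref{thm:main}, which ends in Section~\ref{sec:main}, also uses no characters and does not distinguish reducible from irreducible monodromy.

We keep Tan's outer strategy, which is to place the unitarizable equations in a complex analytic set and to study its directions at infinity. Lemma~\ref{lem:discrete} is a form of \cite[Lemma 5.1]{Tan}, and that paper also combines the integrability of $|q|^{1/2}$ with the maximum principle, for distance functions in trees. Lemma~\ref{lem:local} is a crude form of the Liouville--Green approximation \cite[Chapter 6]{Olv}. Single-valued pairings of solutions with conjugate solutions are classical for the Liouville equation, and they appear in the analytic Langlands correspondence \cite{EFK}. All our lemmas are proved in full. We do not revisit the results of \cite{Tan} on families of surfaces or its geometric applications.

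\subsection*{Standard facts}
Besides the basic theory of linear differential equations, Theorem~\ref{thm:main} uses two forms of the maximum principle.
\begin{enumerate}
\item[(F1)] If $S\subset X$ is finite, a bounded subharmonic function on $X\setminus S$ extends subharmonically to $X$, and so is constant \cite[Theorems 3.6.1 and 2.3.1]{Ran}.
\item[(F2)] A complex analytic set is locally connected. A holomorphic function on a connected analytic set is constant if its modulus attains a maximum \cite[Chapter 1]{Chi}.
\end{enumerate}
Theorem~\ref{thm:hol} uses two more facts.
\begin{enumerate}
\item[(F3)] Finite-dimensional complex representations of a group that have the same character have the same composition factors \cite[Chapter XVII, \S3]{Lang}.
\item[(F4)] Every homomorphism $\pi_1(X)\to\R$ has the form $\gamma\mapsto\re\int_\gamma\omega$ for a holomorphic $1$-form $\omega$ on $X$. (The real period map is injective by the maximum principle, and its source and target have real dimension twice the genus.)
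\end{enumerate}

\section{Notation}

Let $V$ be the finite-dimensional space of quadratic differentials on $X$ that are holomorphic outside $D$ and have at most simple poles on $D$. Fix a Hermitian inner product on $V$, with norm $|\cdot|$. We may assume that $\A$ contains an element $Q_0$. Then $\A=\{Q_0-a:a\in V\}$, and our equations are
\begin{equation}\label{eq:ode}
 y''=(a-Q_0)\,y,\qquad a\in V.
\end{equation}
From now on we index everything by $a$. We shall use only that $Q_0$ is holomorphic on $X\setminus D$. The proofs therefore apply to the family \eqref{eq:ode} whatever the singularities of $Q_0$ along $D$.

Solutions of \eqref{eq:ode} are local sections of $K_X^{-1/2}$. The columns $(y,y')^{\mathsf t}$ are local sections of its bundle $J$ of $1$-jets, which has rank two and trivial determinant and does not depend on $a$. Fix a smooth Hermitian metric on $J$. We write $\norm\cdot$ for operator norms and $*$ for adjoints.

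Let $\widetilde X$ be the universal cover of $X\setminus D$, with deck group $\Gamma$. For $x\in\widetilde X$, let $J_x$ be the fiber of $J$ over the image of $x$. Let
\[
 Y_a(x)=\begin{pmatrix}y_1&y_2\\y_1'&y_2'\end{pmatrix}:\C^2\longrightarrow J_x
\]
be the fundamental matrix of \eqref{eq:ode} with a fixed invertible value at a fixed base point. The monodromy is given by
\begin{equation}\label{eq:mon}
 Y_a(\gamma x)=Y_a(x)\rho_a(\gamma)^{-1}\qquad(\gamma\in\Gamma).
\end{equation}
Each $\rho_a(\gamma)\in\SL_2(\C)$ is an entire function of $a$. We fix generators $\sigma_1,\dots,\sigma_m$ of $\Gamma$, with $m\ge1$.

\section{The limit function}

In this section $\lambda_j\to+\infty$, and $a_j,b_j\in V$ satisfy
\begin{equation}\label{eq:seq}
 a_j/\lambda_j^2\longrightarrow q\in V,\qquad b_j/\lambda_j^2\longrightarrow p\in V.
\end{equation}
Either limit may be zero. Let $S\subset X$ be the finite set consisting of $D$, the zeros of $q$ if $q\not\equiv0$, and the zeros of $p$ if $p\not\equiv0$. Let $\Omega\subset\widetilde X$ be the preimage of $X\setminus S$. It is $\Gamma$-invariant, and it is connected because its complement is closed and discrete. Near a point $x\in\Omega$ we choose square roots and define the harmonic functions
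\[
 h=\re\int_x\sqrt q,\qquad k=\re\int_x\sqrt p.
\]

\begin{lemma}\label{lem:local}
Every $x\in\Omega$ has a neighborhood $U$ on which, for large $j$,
\[
 Y_{a_j}=G_j\diag(e^{\lambda_jh},e^{-\lambda_jh})\,C_j,
\]
where $C_j$ is a constant invertible matrix and $\sup_U\norm{G_j^{\pm1}}\le e^{o(\lambda_j)}$.
\end{lemma}

\begin{proof}
We may compute in any coordinate $z$ centered at $x$, since this changes norms by locally bounded factors independent of $j$.

Suppose first that $q\equiv0$, so that $h=0$. Take a disc $U=\{|z|<1\}$ that is relatively compact in its chart, and put $\mu_j=1+\sup_U|a_j-Q_0|^{1/2}=o(\lambda_j)$. For any solution $y$, the vector $v=(y,y'/\mu_j)$ satisfies $|v'|\le\mu_j|v|$. Hence $|v|$ changes by a factor of at most $e^{\mu_j}$ along a radius. With $C_j=Y_{a_j}(0)$ we get $\norm{G_j^{\pm1}}\le\mu_je^{\mu_j}$.

Now suppose that $q\not\equiv0$. Use the coordinate $z=\int_x\sqrt q$ on a small closed disc $|z|\le2r$, and put $U=\{|z|<r\}$. Then $h=\re z$, and for large $j$ the equation on the larger disc is
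\[
 y''=\lambda_j^2(1+e_j(z))\,y,\qquad |e_j|\le\eta_j,
\]
with constants $0<\eta_j<1/2$ tending to zero. Let $y_+$ be a nonzero solution with $y_+'=\lambda_jy_+$ at $z=-2r$. The meromorphic function $s=y_+'/(\lambda_jy_+)-1$ satisfies
\[
 s'=\lambda_j(e_j-2s-s^2),\qquad s(-2r)=0.
\]
Each point of $U$ is reached by a segment $z=-2r+te^{i\theta}$ with $|\theta|\le\pi/6$. At a first point of this segment where $|s|=\eta_j$, we would have
\[
 0\le\frac{d|s|}{dt}=\frac{\re(\bar s\,e^{i\theta}s')}{|s|}
 \le\lambda_j\bigl(\eta_j-\sqrt3\,\eta_j+\eta_j^2\bigr)<0.
\]
So $|s|<\eta_j$ on $U$. In particular $y_+$ has no zeros there. Replacing $z$ by $-z$ gives a second solution $y_-$. Rescale both so that $y_\pm(0)=1$. Then, uniformly on $U$,
\[
 y_\pm'/y_\pm=\pm\lambda_j+o(\lambda_j),\qquad\text{and so}\qquad
 \log|y_\pm|=\pm\lambda_jh+o(\lambda_j).
\]
The fundamental matrix of $y_+,y_-$ is $G_j\diag(e^{\lambda_jh},e^{-\lambda_jh})$, where
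\[
 G_j=\begin{pmatrix}1&1\\y_+'/y_+&y_-'/y_-\end{pmatrix}
 \diag\bigl(y_+e^{-\lambda_jh},\,y_-e^{\lambda_jh}\bigr).
\]
The first factor has norm $O(\lambda_j)$ and determinant $-2\lambda_j+o(\lambda_j)$. The diagonal entries of the second have modulus $e^{o(\lambda_j)}$. This gives the bounds on $G_j^{\pm1}$. Finally, any two fundamental matrices differ by a constant invertible right factor.
\end{proof}

Now let $H_j$ be arbitrary nonzero constant $2\times2$ matrices. Fix $x_0\in\Omega$ and put
\[
 M_j=Y_{a_j}H_jY_{b_j}^*,\qquad
 u_j(x)=\frac1{\lambda_j}\log\frac{\norm{M_j(x)}}{\norm{M_j(x_0)}}.
\]

\begin{lemma}\label{lem:limit}
A subsequence of $(u_j)$ converges on $\Omega$ to a real-valued function $u$ that locally has the form
\begin{equation}\label{eq:max}
 u=\max_{\eps,\eps'=\pm1}\bigl(\eps h+\eps'k+c^{\eps\eps'}\bigr),
\end{equation}
with constants $c^{\eps\eps'}\in[-\infty,\infty)$. For every piecewise smooth path $\ell$ in $\Omega$ from $x$ to $x'$,
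\begin{equation}\label{eq:lip}
 |u(x)-u(x')|\le\int_\ell\bigl(|q|^{1/2}+|p|^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Cover $\Omega$ by countably many discs $U$ on which $h,k$ are bounded and Lemma~\ref{lem:local} applies to both $(a_j)$ and $(b_j)$. Denote the factors for $(b_j)$ by $\widehat G_j$ and $\widehat C_j$. On such a disc,
\[
 M_j=G_j\Bigl[\diag(e^{\lambda_jh},e^{-\lambda_jh})\,N_j\,
 \diag(e^{\lambda_jk},e^{-\lambda_jk})\Bigr]\widehat G_j^*,
\]
where $N_j=C_jH_j\widehat C_j^*$ is constant and nonzero. The outer factors change $\log\norm{M_j}$ by $o(\lambda_j)$. The norm of the bracket is within a factor $2$ of the largest modulus of its entries. Thus, uniformly on $U$,
\[
 u_j=\max_{\eps,\eps'}\bigl(\eps h+\eps'k+c_j^{\eps\eps'}\bigr)+o(1),
\]
with constants $c_j^{\eps\eps'}\in[-\infty,\infty)$.

If the sequence $(u_j)$ is bounded at one point of $U$, this formula shows that $\max_{\eps,\eps'}c_j^{\eps\eps'}$ is bounded, and hence that $(u_j)$ is bounded at every point of $U$. Since $u_j(x_0)=0$ and $\Omega$ is connected, this happens on every disc. Along a diagonal subsequence all the constants converge in $[-\infty,\infty)$, and on each disc at least one limit is finite. This proves \eqref{eq:max}.

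Each function $\eps h+\eps'k$ satisfies \eqref{eq:lip} for paths in $U$, and therefore so does the maximum \eqref{eq:max}. Subdivision gives \eqref{eq:lip} for all paths.
\end{proof}

Theorem~\ref{thm:main} needs only the case $\omega=0$ of the next lemma.

\begin{lemma}\label{lem:key}
If $u$ is $\Gamma$-invariant, then $q=p$. More generally, suppose that $u-\re\int\omega$ is $\Gamma$-invariant for some holomorphic $1$-form $\omega$ on $X$. Then at each point of $X\setminus S$ we have $\omega=\pm\sqrt q\pm\sqrt p$ for some choice of the two signs.
\end{lemma}

\begin{proof}
The function $w=u-\re\int\omega$ descends to $X\setminus S$. By \eqref{eq:max} it is locally a maximum of finitely many harmonic functions, so it is subharmonic.

In a coordinate centered at a point of $S$, the integrand of \eqref{eq:lip} is $O(|z|^{-1/2})|dz|$, because $q$ and $p$ have at most simple poles. Integrating along radii and circular arcs shows that $w$ is bounded near that point. By (F1), $w$ is constant.

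Given $x\in X\setminus S$, choose one of the harmonic functions in the maximum that equals $w$ at $x$. It is at most the constant $w$ nearby, so $x$ is a critical point of it. Its differential is $\re(\eps\sqrt q+\eps'\sqrt p-\omega)$, and a $(1,0)$-covector with zero real part is zero. Hence $\omega=\eps\sqrt q+\eps'\sqrt p$ at $x$. When $\omega=0$, this gives $q=p$ at every $x$.
\end{proof}

We shall also apply these lemmas to a single sequence $(a_j)$, by taking $b_j=0$ and $p=0$. The factor $Y_0^*$ is then invertible and independent of $j$, so it does not affect the limit. By \eqref{eq:mon}, in this case
\begin{equation}\label{eq:single}
 u(\gamma x)-u(x)=\lim_{j\to\infty}\frac1{\lambda_j}
 \log\frac{\norm{Y_{a_j}(x)\rho_{a_j}(\gamma)^{-1}H_j}}{\norm{Y_{a_j}(x)H_j}},
\end{equation}
along the subsequence that defines $u$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $V\times\overline V$ for $V\times V$ with the complex structure conjugated in the second factor. Its holomorphic functions are those holomorphic in $(a,\bar b)$.

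\begin{lemma}\label{lem:discrete}
Let $A\subset V\times\overline V$ be a closed complex analytic set. Suppose that $q=p$ whenever \eqref{eq:seq} holds with $(a_j,b_j)\in A$ and $\lambda_j\to\infty$. Then $A$ is discrete.
\end{lemma}

\begin{proof}
Taking $\lambda_j^2=|a_j|+|b_j|$ and passing to subsequences, we see that $|a-b|=o(|a|+|b|)$ as $(a,b)\to\infty$ in $A$. The inner product $F(a,b)=\langle a,b\rangle$ is holomorphic on $V\times\overline V$, and
\[
 2\re F=|a|^2+|b|^2-|a-b|^2.
\]
So for every polynomial $P$ in $(a,\bar b)$, the holomorphic function $Pe^{-F}$ tends to zero at infinity in $A$. Its modulus therefore attains a maximum on each connected component of $A$, and by (F2) the function is constant there. Taking for $P$ the constant $1$ and then the coordinate functions shows that each component is a point. Since $A$ is locally connected, it is discrete.
\end{proof}

Let $E$ be the set of $a\in V$ for which there is $B_a\in\SL_2(\C)$ such that $B_a^{-1}\rho_aB_a$ is unitary. We must show that $E$ is finite.

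\medskip\noindent\emph{Step 1: $E$ is bounded.}
Otherwise there are $a_j\in E$ with $\lambda_j^2=|a_j|\to\infty$ and $a_j/\lambda_j^2\to q\ne0$. Apply Lemma~\ref{lem:limit} with $b_j=0$ and $H_j=B_{a_j}$. The matrix $\rho_{a_j}(\gamma)^{-1}H_j$ is $H_j$ multiplied on the right by a unitary matrix. So the quotient in \eqref{eq:single} equals $1$, and $u$ is $\Gamma$-invariant. Lemma~\ref{lem:key} gives $q=0$, a contradiction.

\medskip\noindent\emph{Step 2: a closed discrete set of pairs.}
Let $W\subset V\times\overline V$ be the set of pairs $(a,b)$ for which some matrix $H\ne0$ satisfies
\begin{equation}\label{eq:H}
 \rho_a(\gamma)H\rho_b(\gamma)^*=H\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
It suffices to impose \eqref{eq:H} on the generators. This gives a finite homogeneous linear system in the four entries of $H$, with coefficients holomorphic in $(a,\bar b)$. The set $W$ is the common zero set of the $4\times4$ minors of this system, so it is closed and analytic.

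Let $(a_j,b_j)\in W$ satisfy \eqref{eq:seq}, and choose nonzero solutions $H_j$ of \eqref{eq:H}. By \eqref{eq:mon}, each $M_j=Y_{a_j}H_jY_{b_j}^*$ is $\Gamma$-invariant. Hence so is the limit $u$ of Lemma~\ref{lem:limit}, and Lemma~\ref{lem:key} gives $q=p$. By Lemma~\ref{lem:discrete}, $W$ is discrete.

\medskip\noindent\emph{Step 3: conclusion.}
If $a\in E$, then $(a,a)\in W$, with $H=B_aB_a^*$. Thus $\{(a,a):a\in E\}$ is a bounded subset of a closed discrete set, and it is finite. \qed

\section{Proof of Theorem~\ref{thm:hol}}

For a representation $\rho:\Gamma\to\SL_2(\C)$, put
\begin{align*}
 \tau(\rho)&=1+\max_{1\le i,l\le m}\bigl(|\tr\rho(\sigma_i)|+|\tr\rho(\sigma_i\sigma_l)|\bigr),\\
 \nu(\rho)&=\inf_{B\in\SL_2(\C)}\ \max_i\norm{B^{-1}\rho(\sigma_i)B}\ \ge1.
\end{align*}
The following inequality is standard; compare \cite{Boc}.

\begin{lemma}\label{lem:trace}
There is a constant $C$ such that $\nu(\rho)\le C\tau(\rho)$ for all $\rho$.
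\end{lemma}

\begin{proof}
Otherwise there are $\rho_j$ such that $\nu_j=\nu(\rho_j)$ satisfies $\tau(\rho_j)/\nu_j\to0$. After conjugation we have $\norm{\rho_j(\sigma_i)}\le2\nu_j$. Along a subsequence, $\rho_j(\sigma_i)/\nu_j\to T_i$ for each $i$, and $\tr T_i=\tr T_iT_l=0$ for all $i,l$. In particular, each $T_i$ is nilpotent.

If some $T_i$ is nonzero, choose a basis in which it equals $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $\tr T_iT_l=0$ says that $T_l$ is upper triangular. So in all cases the $T_l$ are strictly upper triangular in a common basis. A further diagonal conjugation gives a matrix $B$ with $\norm{B^{-1}T_lB}<1$ for all $l$. Then $\max_l\norm{B^{-1}\rho_j(\sigma_l)B}<\nu_j$ for large $j$, contrary to the definition of $\nu_j$.
\end{proof}

\begin{proof}[Proof of (a)]
We prove the quantitative statement that, for some $c>0$,
\begin{equation}\label{eq:growth}
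 \log\tau(\rho_a)\ge c\,|a|^{1/2}\qquad\text{for all sufficiently large }|a|.
\end{equation}
Since $\tau$ is a continuous function on the character variety, this implies that the preimage of a compact set is bounded. The preimage is also closed, hence compact.

If \eqref{eq:growth} fails, there are $a_j$ with $\lambda_j^2=|a_j|\to\infty$, $a_j/\lambda_j^2\to q\ne0$ and $\log\tau(\rho_{a_j})=o(\lambda_j)$. Lemma~\ref{lem:trace} gives $H_j\in\SL_2(\C)$ with
\[
 \norm{H_j^{-1}\rho_{a_j}(\gamma)^{\pm1}H_j}\le e^{o(\lambda_j)}
\]
for each generator $\gamma$, since a matrix in $\SL_2(\C)$ and its inverse have the same norm. The same bound then holds for each fixed $\gamma\in\Gamma$. Apply Lemma~\ref{lem:limit} with these $H_j$ and with $b_j=0$. By \eqref{eq:single}, $u$ is $\Gamma$-invariant. Lemma~\ref{lem:key} gives $q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
As a subset of $V\times\overline V$, the set $Z$ is the common zero set of the holomorphic functions $\tr\rho_a(\gamma)-\overline{\tr\rho_b(\gamma)}$. So it is closed and analytic. Let $(a_j,b_j)\in Z$ satisfy \eqref{eq:seq}. By Lemma~\ref{lem:discrete} it suffices to show that $q=p$, and we may pass to subsequences.

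The representations $\rho_{a_j}$ and $(\rho_{b_j}^*)^{-1}$ have the same character, so by (F3) they have the same composition factors. If they are irreducible, they are conjugate, which gives \eqref{eq:H}. If this happens for infinitely many $j$, then $q=p$ by Step 2 of Section~\ref{sec:main}.

We may therefore assume that $\rho_{a_j}$ and $\rho_{b_j}$ have invariant lines, on which they act by homomorphisms $\chi_j,\psi_j:\Gamma\to\C^*$. Comparing composition factors gives $\overline{\psi_j}=\chi_j^{\pm1}$, and we may assume that the sign is independent of $j$. We show that $q$ and $p$ are both the square of the same $1$-form. (Such squares also arise in the abelian case in \cite{Dum,Tan}.)

Apply Lemma~\ref{lem:limit} to the pairs $(a_j,0)$, with $H_j$ a matrix whose image is the invariant line of $\rho_{a_j}$. By \eqref{eq:single},
\[
 u(\gamma x)-u(x)=\kappa(\gamma),\qquad\text{where}\quad
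 \kappa(\gamma)=-\lim_{j\to\infty}\lambda_j^{-1}\log|\chi_j(\gamma)|.
\]
Thus $\kappa:\Gamma\to\R$ is a homomorphism. Let $\gamma$ be the class of a loop around a point of $D$. Applying \eqref{eq:lip} to a lift of the circle $|z|=r$ about that point gives $\kappa(\gamma)=O(r^{1/2})$ as $r\to0$. So $\kappa(\gamma)=0$, and $\kappa$ factors through $\pi_1(X)$.

By (F4) there is a holomorphic $1$-form $\omega$ on $X$ with real periods $\kappa$. Then $u-\re\int\omega$ is $\Gamma$-invariant. Lemma~\ref{lem:key}, with the second differential equal to zero, gives $q=\omega^2$.

Now apply the same argument to the pairs $(b_j,0)$, along a further subsequence. Since $|\psi_j|=|\chi_j|^{\pm1}$, the resulting homomorphism is $\pm\kappa$, and we may use the form $\pm\omega$. Hence $p=\omega^2=q$.
\end{proof}

\begin{proof}[Proof of (c)]
Suppose that $\rho_a$ has the character of a representation into $\SU(2)$. Then all its traces lie in $[-2,2]$. So $(a,a)\in Z$, and by \eqref{eq:growth} the set of such $a$ is bounded. By (b), it is finite.
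\end{proof}

\end{document}
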